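\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newcommand{\q}{\mathfrak{q}}
\newcommand{\QQ}{\mathfrak{Q}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ram}{Ram}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\minram}{minram}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[The Markin--Ullom Bound]{A Short Proof of the Markin--Ullom Bound for Nilpotent Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a number field and $G$ a finite nilpotent group whose order is prime to the number of roots of unity in $K$. Markin and Ullom used the lower central series of $G$ to bound the least number of primes ramified in a $G$-extension of $K$. We derive their bound from one construction of idele class characters, applied with two different sets of primes. The argument requires no exceptional primes, treats all prime divisors of $|G|$ at once, and removes their hypothesis on the class group.
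\end{abstract}

\maketitle

\section{Introduction}

Every finite solvable group $G$ is a Galois group over every number field $K$. This is a theorem of Shafarevich \cite[Ch.~IX]{NSW}, which was preceded by the work of Scholz and Reichardt on groups of odd prime power order (see \cite[Ch.~2]{Serre}). One may then ask how little ramification is needed. Write $\minram_K(G)$ for the smallest number of prime ideals of $K$ that ramify in a Galois extension with group $G$, and $d(G)$ for the least size of a generating set of $G$. Over $\Q$ the expected answer for nilpotent $G$ is $d(G)$ \cite{BM}, and this has been proved for semiabelian nilpotent groups \cite{KNS}.

For a group of order $l^m$, with $l$ an odd prime, the Scholz--Reichardt method gives $\minram_\Q(G)\le m$. Geyer and Jarden \cite{GJ} extended this to fields $K$ without a primitive $l$-th root of unity, adding a constant independent of $m$. Plans \cite{Plans} improved the bound over $\Q$ by following the lower central series $G_1=G$, $G_{i+1}=[G_i,G]$. Markin and Ullom \cite[Theorem 8.4]{MU} then proved, for $G$ nilpotent of class $c$, that
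\begin{equation}\label{MUbound}
\minram_K(G)\le d(G)+(r+s)+\sum_{i=2}^{c-1}d(G_i/G_{i+1}).
\end{equation}
Here $s$ is the rank of the unit group of $K$, and $r$ is the maximum of $\dim_{\F_l}\Cl(K)[l]$ over the primes $l$ dividing $|G|$. For nonabelian $G$ they assume that
\begin{enumerate}
\item $|G|$ is prime to the order of the group $\mu_K$ of roots of unity in $K$;
\item no ideal class of $K$ has order $l^2$ for a prime $l$ dividing $|G|$.
\end{enumerate}
We give a short proof of \eqref{MUbound}. Our Theorem \ref{main} is slightly stronger: it does not assume (2), and for $c\ge2$ it replaces $r+s$ by $\min\{r+s,d(G_c)\}$.

The proof in \cite{MU} fixes in advance $r+s$ exceptional primes by means of a governing field. At each stage it finds a solution of an embedding problem, moves the unwanted ramification to the exceptional primes, and restores the Scholz condition with a further prime. The second of these steps is where (2) enters. Split extensions are treated separately, and the constructions for the various Sylow subgroups must finally be made compatible.

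Here one twist does all of this. The difference between a global solution and a family of well-behaved local solutions is a character $f$ of the idele group. On the $S$-ideles, $f$ can be corrected to an idele class character at the cost of \emph{one new prime for each generator of the image of the $S$-units under $f$} (Proposition \ref{char}). When the kernel of the embedding problem is cyclic, this image is cyclic however large $S$ is. So we put all the ramified primes in $S$ and keep the Scholz condition at the cost of one prime. For the last kernel $G_c$ the Scholz condition is no longer needed. We then take for $S$ a set of at most $r$ primes, and the $S$-units have rank at most $r+s$. This gives \eqref{MUbound}.

The framework is that of Scholz and Reichardt, and most of the ingredients have precedents. Characters with prescribed local components and one extra ramified prime appear in \cite[Lemma 7.1]{GJ}, in \cite[Lemmas 7.1 and 8.2]{MU}, and in Hajir, Larsen, Maire and Ramakrishna \cite[\S1.2]{HLMR}. Twisting towards prescribed local solutions, with cyclic decomposition groups at the new primes, is Neukirch's method \cite{Neu}. Jarden and Ramiharimanana \cite{JR} solve embedding problems with one new prime for each prime factor of the order of the kernel, counted with multiplicity, and no additive constant; that count does not give \eqref{MUbound}. The saving on the last term of the series is due to Plans over $\Q$. What we add is the form of Proposition \ref{char} in which $f$ may ramify outside $S$, and its use with a small set $S$ in place of the exceptional primes. No result of these papers is used in the proof, which rests on Kummer theory, the theorems of Dirichlet and Chebotarev, and the two facts from class field theory recalled in Section \ref{sec:emb}.

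\section{Central Embedding Problems}\label{sec:emb}

Fix a number field $K$ and a nontrivial finite nilpotent group $G$, and put $n=|G|$. We shall refer to the condition
\begin{equation}\label{roots}
\gcd(n,|\mu_K|)=1,
\end{equation}
which forces $n$ to be odd. A prime of $K$ means a finite prime, and homomorphisms of topological groups are continuous. For a prime $v$ let $Nv$ be its norm, $U_v$ the unit group of $K_v$, and $I_v\subseteq D_v$ a choice of inertia and decomposition groups in the absolute Galois group $G_K$. For a homomorphism $\rho$ on $G_K$, let $\Ram(\rho)$ be the set of $v$ with $\rho(I_v)\ne1$. The idele group of $K$ is $J$.

We use the following standard results \cite[Chs.~VI, VII]{CF}.
\begin{itemize}
\item \emph{Reciprocity.} For a finite abelian group $A$, homomorphisms $G_K\to A$ are identified with homomorphisms $J/K^\times\to A$, and homomorphisms $D_v\to A$ with homomorphisms $K_v^\times\to A$. These identifications preserve images and products. Restriction to $D_v$ corresponds to restriction to $K_v^\times$, and the image of $I_v$ is the image of $U_v$.
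\item \emph{The Albert--Brauer--Hasse--Noether theorem.} An element of the Brauer group of a number field is zero if it is zero over every completion.
\end{itemize}

Let $H$ be a quotient of $G$, let $A$ be a central subgroup of $H$, and let $\rho\colon G_K\to H/A$ be an epimorphism. A \emph{solution} of the embedding problem
\begin{equation}\label{EP}
\vcenter{\xymatrix{
&&&G_K\ar@{-->}[dl]_{\varphi}\ar[d]^{\rho}\\
1\ar[r]&A\ar[r]&H\ar[r]&H/A\ar[r]&1}}
\end{equation}
is a homomorphism $\varphi\colon G_K\to H$ lifting $\rho$. It is \emph{proper} if it is onto. Since $A$ is central, the product of a solution and a homomorphism $G_K\to A$ is again a solution.

\begin{defn}[cf.\ \cite{Neu}, \cite{Serre}]
An epimorphism $\rho$ from $G_K$ to a quotient of $G$ is \emph{Scholz} if, for every $v\in\Ram(\rho)$, the group $\rho(D_v)$ is cyclic and $Nv\equiv1\pmod n$.
\end{defn}

\begin{lem}\label{local}
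Suppose that $\rho$ in \eqref{EP} is Scholz. For every prime $v$, the restriction $\rho|_{D_v}$ has a lift $\varphi_v\colon D_v\to H$ with cyclic image, which is unramified if $v\notin\Ram(\rho)$.
\end{lem}

\begin{proof}
If $v\notin\Ram(\rho)$, send the Frobenius generator of $D_v/I_v\cong\hat\Z$ to any lift of its image under $\rho$. If $v\in\Ram(\rho)$, choose $g\in H$ whose image $\bar g$ generates $\rho(D_v)$. As $Nv\equiv1\pmod n$, the group $K_v^\times/K_v^{\times n}\cong(\Z/n\Z)^2$ is a free $\Z/n\Z$-module. Since $g^n=1$, the character $K_v^\times\to\langle\bar g\rangle$ given by $\rho$ lifts to $\langle g\rangle$.
\end{proof}

\section{Auxiliary Primes}

For a finite set $S$ of primes, let $J_S$ be the group of ideles that are units at all primes outside $S$, and let $K_S=K^\times\cap J_S$ be the group of $S$-units. Then
\[
K_S\cong\mu_K\times\Z^{s+|S|},\qquad J/K^\times J_S\cong\Cl(K)/\langle S\rangle .
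\]
The group $\Cl(K)/\Cl(K)^n$ is generated by $r$ elements, and every ideal class contains a prime. We may therefore fix a set $S_0$ of at most $r$ primes generating this group. For every $S\supseteq S_0$, the index of $K^\times J_S$ in $J$ is then prime to $n$.

\begin{lem}[cf.\ {\cite[Lemma 4.1]{MU}}]\label{kummer}
Assume \eqref{roots}. If $F/K$ is a finite Galois extension with nilpotent group, then $K^\times\cap F^{\times n}=K^{\times n}$.
\end{lem}

\begin{proof}
Let $x\in K^\times\cap F^{\times n}$. It suffices to show that $x\in K^{\times m}$ for each prime power $m=l^e>1$ dividing $n$. By nilpotency, $F$ contains a Galois $l$-extension $K'$ of $K$ with $[F:K']$ prime to $l$. Taking norms to $K'$ shows that $x^{[F:K']}$, and hence $x$, is an $m$-th power in $K'$. Since $1<[K(\mu_l):K]<l$, the field $K'$ has no primitive $l$-th root of unity. So the $m$-th root of $x$ in $K'$ is unique. It is therefore fixed by $\Gal(K'/K)$ and lies in $K$.
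\end{proof}

\begin{lem}\label{prime}
Let $S$ be a finite set of primes, $h\colon K_S\to\Z/n\Z$ a homomorphism, and $L/K$ a finite Galois extension with nilpotent group. Assume either \eqref{roots} or $h=0$. Then there are infinitely many primes $\q\notin S$, split completely in $L$ and with $N\q\equiv1\pmod n$, such that $h$ extends to an epimorphism $\lambda\colon U_\q\to\Z/n\Z$.
\end{lem}

\begin{proof}
Identify $\Z/n\Z$ with $\mu_n$ as an abstract group. Put $F=L(\mu_n)$ and $\Omega=F(\sqrt[n]{K_S})$. Both are finite Galois extensions of $K$, and $\Gal(F/K)$ is nilpotent. The map $h$ is trivial on $K_S\cap F^{\times n}$, since under \eqref{roots} this group is $K_S^n$ by Lemma \ref{kummer}. By Kummer theory there is $\sigma\in\Gal(\Omega/F)$ with
\[
h(u)=\sigma(\sqrt[n]{u})/\sqrt[n]{u}\qquad(u\in K_S).
\]
By Chebotarev's theorem, infinitely many primes $\q\notin S$, prime to $n$ and unramified in $\Omega$, lie below a prime $\QQ$ of $\Omega$ whose Frobenius over $K$ is $\sigma$. Such a $\q$ splits completely in $F$, so $N\q\equiv1\pmod n$. The power residue symbol $\lambda\colon U_\q\to\mu_n$, defined by $\lambda(u)\equiv u^{(N\q-1)/n}\pmod{\QQ}$, is onto. For $u\in K_S$ we have $h(u)\equiv(\sqrt[n]{u})^{N\q-1}\equiv\lambda(u)\pmod\QQ$, so $h(u)=\lambda(u)$.
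\end{proof}

\begin{prop}\label{char}
Let $S\supseteq S_0$ be a finite set of primes, $A$ a finite abelian group with $A^n=1$, and $f\colon J_S\to A$ a homomorphism. Let $a_1,\dots,a_t\in A$ satisfy
\[
f(K_S)\subseteq\langle a_1,\dots,a_t\rangle ,
\]
and let $L/K$ be a finite Galois extension with nilpotent group. Assume either \eqref{roots} or $f=1$. Then there are distinct primes $\q_1,\dots,\q_t\notin S$, split completely in $L$ and with $N\q_i\equiv1\pmod n$, epimorphisms $\lambda_i\colon U_{\q_i}\to\Z/n\Z$, and a homomorphism $\chi\colon J/K^\times\to A$ such that
\begin{equation}\label{chi}
\chi(x)=f(x)\prod_{i=1}^t a_i^{\lambda_i(x_{\q_i})}\qquad\text{for all }x\in J_S.
\end{equation}
\end{prop}

\begin{proof}
In either case $f$ is trivial on $\mu_K$. Since $K_S/\mu_K$ is free abelian, there are homomorphisms $h_i\colon K_S\to\Z/n\Z$ with $f(u)^{-1}=\prod_i a_i^{h_i(u)}$ for all $u\in K_S$; we take $h_i=0$ if $f=1$. Lemma \ref{prime} gives distinct primes $\q_i$ and epimorphisms $\lambda_i$ extending the $h_i$. The right side of \eqref{chi} is then trivial on $K_S$. So it defines a homomorphism $\chi_0$ on the open subgroup $K^\times J_S/K^\times\cong J_S/K_S$ of $J/K^\times$. The index of this subgroup is prime to $n$, and hence has a multiple $k\equiv1\pmod n$. Put $\chi(x)=\chi_0(x^k)$.
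\end{proof}

\begin{cor}[cf.\ {\cite[Theorem 5.2]{MU}}]\label{abelian}
If $G$ is abelian, then $\minram_K(G)\le d(G)$ for every number field $K$.
\end{cor}

\begin{proof}
Take $S=S_0$, $A=G$, $f=1$ and $L=K$, and let $a_1,\dots,a_t$ generate $G$, with $t=d(G)$. Then $\chi(U_{\q_i})=\langle a_i\rangle$, so $\chi$ is onto, and $\chi$ is unramified at all other places.
\end{proof}

\section{Twisting a Solution}

We assume \eqref{roots} in this section and the next.

\begin{prop}\label{twist}
Suppose that $\rho$ is Scholz and that \eqref{EP} has a solution.
\begin{enumerate}
\item[(a)] If $A$ is cyclic, there is a proper Scholz solution ramified at no more than one prime outside $\Ram(\rho)$.
\item[(b)] For any $A$, there is a solution ramified at no more than $r+s$ primes outside $\Ram(\rho)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\psi$ be a solution, and choose local lifts $\varphi_v$ as in Lemma \ref{local}. Since $A$ is central, the formula $f_v(\sigma)=\psi(\sigma)^{-1}\varphi_v(\sigma)$ defines a homomorphism $f_v\colon D_v\to A$. It is unramified for $v\notin\Ram(\psi)$. Regarding $f_v$ as a character of $K_v^\times$, we obtain a homomorphism
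\[
f\colon J\to A,\qquad f(x)=\prod_{v\text{ finite}} f_v(x_v).
\]
Let $L$ be the fixed field of $\ker\rho$. Given $S$ and $a_1,\dots,a_t$ as in Proposition \ref{char}, apply that proposition to $f|_{J_S}$ and put $\varphi=\psi\chi$. This is a solution, and on $D_v$ it equals $\varphi_v\cdot(f_v^{-1}\chi)$. By \eqref{chi} and reciprocity:
\begin{enumerate}
\item[(i)] $\varphi=\varphi_v$ on $D_v$ for $v\in S$;
\item[(ii)] $\varphi=\varphi_v$ on $I_v$ for $v\notin\{\q_1,\dots,\q_t\}$;
\item[(iii)] $\varphi(D_{\q_i})\subseteq A$ and $\varphi(I_{\q_i})=\langle a_i\rangle$.
\end{enumerate}
For (iii), note that $\rho(D_{\q_i})=1$ because $\q_i$ splits completely in $L$; in particular $\varphi_{\q_i}$ is unramified. From (ii) we get
\[
\Ram(\varphi)\subseteq\Ram(\rho)\cup\{\q_1,\dots,\q_t\}.
\]
It remains to choose $S$ and the $a_i$.

(a) Take $S=S_0\cup\Ram(\rho)$ and $t=1$, with $a_1$ a generator of $A$. By (iii), $\varphi(D_{\q_1})=A$, so $\varphi$ is proper. Its decomposition groups are cyclic at $\q_1$ and, by (i), at the primes of $\Ram(\rho)$. All these primes have norm $\equiv1\pmod n$. Thus $\varphi$ is Scholz.

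(b) Take $S=S_0$. Since $f(\mu_K)=1$, the group $f(K_{S_0})$ is generated by $t=s+|S_0|\le r+s$ elements, and we use these as the $a_i$.
\end{proof}

\section{Existence of a Solution}

The reduction to kernels of prime order below is the one used in \cite[Theorem 3.1]{MU}.

\begin{prop}\label{exist}
If $\rho$ is Scholz, then \eqref{EP} has a solution.
\end{prop}

\begin{proof}
Suppose first that $A$ has prime order $l$. Let $\varepsilon\in H^2(G_K,A)$ be the pullback under $\rho$ of the class of the extension $H$. A solution exists exactly when $\varepsilon=0$, and by Lemma \ref{local} the restriction of $\varepsilon$ to every $D_v$ is zero. Over $K'=K(\mu_l)$ we have $A\cong\mu_l$, so the restriction of $\varepsilon$ to $G_{K'}$ lies in $H^2(G_{K'},\mu_l)$, the $l$-torsion of the Brauer group of $K'$. It is zero at all finite places, and $K'$ has no real places because $l$ is odd. Hence it is zero by the Albert--Brauer--Hasse--Noether theorem. As $[K':K]$ is prime to $l$, restriction to $G_{K'}$ is injective, and $\varepsilon=0$.

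In general, choose a chain $A=A_0\supset A_1\supset\dots\supset A_k=1$ with quotients of prime order. By the case just treated, a Scholz epimorphism onto $H/A_j$ lifts to $H/A_{j+1}$. By Proposition \ref{twist}(a), the lift can be taken to be a Scholz epimorphism. After $k$ steps we have a lift of $\rho$ to $H$.
\end{proof}

The primes introduced in this proof do not enter the final count, since Proposition \ref{twist} may be applied to an arbitrary solution.

\section{The Bound for Nilpotent Groups}

\begin{thm}\label{main}
Let $K$ be a number field and $G$ a finite nilpotent group of class $c$. If $G$ is abelian, then $\minram_K(G)\le d(G)$. If $G$ is nonabelian and $\gcd(|G|,|\mu_K|)=1$, then
\[
\minram_K(G)\le d(G)+\min\{r+s,\,d(G_c)\}+\sum_{i=2}^{c-1}d(G_i/G_{i+1}).
\]
In particular, \eqref{MUbound} holds in both cases, with no condition on the class group of $K$.
\end{thm}

\begin{proof}
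The abelian case is Corollary \ref{abelian}, so let $c\ge2$. Refine the lower central series by dividing each $G_i/G_{i+1}$ into $d(G_i/G_{i+1})$ cyclic steps. The result is a central series with cyclic factors. Start from the map of $G_K$ onto the trivial group, which is Scholz, and apply Propositions \ref{exist} and \ref{twist}(a) at each step until $G/G_c$ is reached. Since $d(G/G_2)\le d(G)$, we obtain a Scholz epimorphism $\rho\colon G_K\to G/G_c$ with
\[
|\Ram(\rho)|\le d(G)+\sum_{i=2}^{c-1}d(G_i/G_{i+1}).
\]
Continuing in the same way reaches $G$ with at most $d(G_c)$ further ramified primes. Alternatively, Propositions \ref{exist} and \ref{twist}(b), with $H=G$ and $A=G_c$, give a lift $\varphi\colon G_K\to G$ of $\rho$ with at most $r+s$ further ramified primes. This lift is onto, because $G_c\subseteq[G,G]$ lies in the Frattini subgroup of the nilpotent group $G$.
\end{proof}

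\begin{rem}
In the extensions constructed, every ramified prime has norm $\equiv1\pmod{|G|}$, so the ramification is tame. No infinite place ramifies.
\end{rem}

\begin{rem}
Under \eqref{roots}, the first part of the proof bounds $\minram_K(G)$ by the length of any central series of $G$ with cyclic factors. If $|G|=\prod_l l^{n_l}$, the termwise product of chief series of the Sylow subgroups is such a series, and so $\minram_K(G)\le\max_l n_l$. This bound is stated in the introduction of \cite{MU} with an additive constant. For $l$-groups it is the bound of \cite{JR}.
\end{rem}

\end{document}
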